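\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Formality of varieties with isolated singularities]{Formality and intersection-formality of complex projective varieties with isolated singularities}
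\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every complex projective variety with isolated singularities is formal. When the links are formal, we characterize intersection-formality by a linear condition on their cohomology. It follows that a variety of dimension $n$ is intersection-formal over $\QQ$, for the Goresky-MacPherson perversities, whenever the rational cohomology of its links vanishes in degrees $0<j\le n/2$. This bound is sharp for infinitely many $n$. For singularities with smooth exceptional divisor we find the exact local condition. We also exhibit non-trivial Massey products in the intersection cohomology of varieties with three singular points, which answers a question of Goresky in the negative.
\end{abstract}

\maketitle

\section{Introduction}
Smooth complex projective varieties are formal \cite{DGMS}, so their Massey products vanish. Singular ones need not be, since their fundamental groups can be arbitrary finitely presented groups \cite{Si,KK}. Intersection cohomology restores many properties of the smooth case. This led Goresky \cite{Go} to ask for a version of Sullivan's theory adapted to it, and to ask whether its Massey triple products always vanish on projective varieties. The theory was built by Chataur, Saralegi and Tanr\'e \cite{CST}, using Hovey's perverse algebras \cite{Ho}. It comes with a notion of \emph{intersection-formality}, which they established for nodal hypersurfaces of $\CC\PP^4$, among other examples.

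The strongest results we know for isolated singularities are due to Chataur and Cirici. Let $X$ be a projective variety of dimension $n$ with isolated singularities, and consider two hypotheses:
\begin{enumerate}[(a)]
\item the links of the singular points are $(n-2)$-connected;
\item $X$ has a resolution with smooth exceptional divisor.
\end{enumerate}
They prove in \cite{CC2} that a normal $X$ is formal under either hypothesis. In \cite{CC1} they put mixed Hodge structures on the perverse model of $X$. They deduce (Theorem 4.5 there) that under both hypotheses $X$ is GM-intersection-formal over $\CC$, where GM indicates that only finite perversities are used. If moreover there is a single singular point, $X$ is intersection-formal over $\CC$. They also prove GM-intersection-formality over $\CC$ for all surfaces with isolated singularities.

The purpose of this paper is to find out how much of these hypotheses is needed. We now describe the results, section by section. Write $L$ for the link of the singular locus and $R$ for the image of $H^*(X_{reg};\QQ)\to H^*(L;\QQ)$.

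Section \ref{S2} recalls the perverse model and the facts on weights that we use. In Section \ref{S3} we prove that formality requires no hypothesis at all: \emph{every projective variety with isolated singularities is formal} (Theorem \ref{formal}).

Section \ref{S4} treats intersection-formality. Suppose that the links are formal. Theorem \ref{criterion} states that \emph{$X$ is GM-intersection-formal over $\QQ$ if and only if, in degrees $1,\dots,2n-2$, the subalgebra $R$ is complemented by an ideal of square zero}. It is intersection-formal if and only if, in addition, at most one component of $L$ is not a rational homology sphere. Both conditions are necessary for arbitrary links. As a consequence (Corollary \ref{half}), \emph{$X$ is GM-intersection-formal over $\QQ$ whenever $H^j(L;\QQ)=0$ for $0<j\le n/2$}. For $n\ge3$, this removes hypothesis (b) from the theorem of \cite{CC1}, lowers the connectivity in (a) from $n-2$ to $\lfloor n/2\rfloor$, and replaces $\CC$ by $\QQ$. It covers all isolated complete intersection singularities in these dimensions. If one also allows the perversity $-\infty$, there is a complete criterion with no assumption on the links (Theorem \ref{total}).

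Section \ref{S5} shows that these results are optimal in the following senses. Fix a normal isolated singularity of dimension $n\ge 3$ with smooth exceptional divisor. Then \emph{all projective varieties with only this singularity are GM-intersection-formal if and only if its link is rationally a sphere or a connected sum of products of two spheres} (Theorem \ref{local}). The bound $n/2$ cannot be lowered for $n=3,4,5,7,9,17$, nor for any $n\ge6$ with $n\equiv2 \pmod 4$ (Corollary \ref{sharp}). Finally, in each dimension $n\ge4$ we construct a formal variety with a non-trivial Massey triple product in intersection cohomology (Theorem \ref{massey}).

Two points remain open. We do not know whether the bound $n/2$ is sharp in the other dimensions. For non-formal links, we do not have an exact criterion for GM-intersection-formality or intersection-formality of an individual variety.

Our proofs start from the mixed Hodge model of \cite{CC1}. They use the principle that purity implies formality \cite{DGMS,Du,CC2,CH} and Sullivan's idea of detecting formality by lifting a grading \cite[\S12]{Su}. The intersection cohomology of $X$ is usually not pure, and the main step is to replace the weights by a new grading for which it is.

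\section{Perverse models and weights}\label{S2}
This section fixes notation and collects the input from Hodge theory.

\subsection{Notation}
Varieties are complex and irreducible. Cohomology and cdga's are over $\QQ$ unless another field of characteristic zero is named.

Throughout, $X$ is a projective variety of dimension $n\ge2$ whose singular locus $\Sigma$ is finite and non-empty. Let $U=X-\Sigma$. The link $L$ of $\Sigma$ is a closed oriented manifold of dimension $2n-1$, with connected components $L_1,\dots,L_m$. We write $\int:H^{2n-1}(L)\to\QQ$ for the sum of the integrals over the components, and
$$R:=\Img\big(H^*(U)\to H^*(L)\big).$$
Since $L$ bounds a compact connected manifold homotopy equivalent to $U$, Lefschetz duality shows that $R$ is its own orthogonal for the pairing $\int ab$. In particular $R^{2n-1}=\Ker\int$.

\subsection{Perverse algebraic model}
Consider the ordered sets of perversities
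$$\Pp=\{0,\dots,2n-2\},\qquad \widehat\Pp=\Pp\cup\{\infty\},\qquad \widetilde\Pp=\widehat\Pp\cup\{-\infty\}.$$
Sums exceeding $2n-2$ are equal to $\infty$, and $-\infty+p=-\infty$ for all $p$. A \emph{perverse cdga} indexed by one of these sets consists of complexes $I_p$, poset maps $u:I_q\to I_p$ for $q\le p$, a unit in $I_0$, and associative, graded commutative products $I_p\otimes I_q\to I_{p+q}$ compatible with $d$ and $u$. For $\Pp$, products are only given when $p+q\le 2n-2$.

A morphism of cdga's $f:A\to B$ defines a perverse cdga
$$\Ii_p(f):=\{(a,\omega)\in A\times (B\otimes\Lambda(t,dt))\ :\ \omega(1)=f(a),\ \omega(0)\in\tau_{\le p}B\}.$$
Here $\tau_{\le p}$ is the canonical truncation, $\tau_{\le\infty}B=B$ and $\tau_{\le-\infty}B=0$. The complex $\Ii_p(f)$ is a homotopy fibre of $A\to B/\tau_{\le p}B$. So there are exact sequences
\begin{equation}\label{les}
H^{j-1}(A)\longrightarrow H^{j-1}(B/\tau_{\le p}B)\xrightarrow{\ \partial\ }H^j(\Ii_p(f))\longrightarrow H^j(A),
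\end{equation}
where $\partial[z]=[(0,dt\cdot z)]$ for a cocycle $z\in B$.

When $f$ is a model of the restriction $\Aa_{pl}(U)\to\Aa_{pl}(L)$, this is the \emph{perverse algebraic model} of $X$ (see \cite{CST} and \cite[\S2]{CC1}). Its cohomology is $IH^*_p(X)$, and $IH^j_p(X)=H^j(U)$ for $j\le p$. In perversity $-\infty$ we get $H_c^*(U)$, the Poincar\'e dual of $IH_\infty^*(X)$.

We call $X$ \emph{GM-intersection-formal}, \emph{intersection-formal} or \emph{totally intersection-formal} if its perverse model, indexed by $\Pp$, $\widehat\Pp$ or $\widetilde\Pp$ respectively, is connected to its cohomology by a string of quasi-isomorphisms. The first two notions are those of \cite{CC1}; the third is introduced here. Each implies the preceding one. The same terms are used over a field $K$ after extending scalars.

\subsection{Weighted algebras}
A \emph{grading} of a cdga will mean an additional $\ZZ$-grading which is additive for products and preserved by $d$. A \emph{weighted cdga} is a cdga with a fixed grading, called the weight. We give $t$ and $dt$ weight zero.

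An element of degree $j$ and weight $w$ has \emph{defect} $j-w$. We write $A^{(\delta)}$ for the part of defect $\delta$. The defect is additive and $d$ raises it by one, so
$$T(A):=A^{(<0)}\oplus\big(A^{(0)}\cap\Ker d\big)$$
is a sub-cdga, and the projection $T(A)\to H^{(0)}(A)$ is multiplicative. This gives the following standard fact (cf.\ \cite[\S2]{CH}).

\begin{lem}\label{pure}
If $H^{(>0)}(A)=0$, then $T(A)\to A$ is a quasi-isomorphism. If $H^*(A)=H^{(0)}(A)$, then so is $T(A)\to H^*(A)$, and $A$ is formal. The same holds for perverse cdga's.\qed
\end{lem}

\begin{defi}
A morphism $f:A\to B$ of weighted cdga's is \emph{admissible} if $H^{(>0)}(A)=0$ and $H^{(\delta)}(f)$ is injective for $\delta\le-1$ and surjective for $\delta\le-2$. The condition on $H^*(f)$ says that the homotopy fibre of $f$ has no cohomology of negative defect.
\end{defi}

\begin{prop}\label{model}
The restriction $\Aa_{pl}(U)\to\Aa_{pl}(L)$ has a model $f:A\to B$ which is an admissible morphism of weighted cdga's over $\QQ$. The gradings split the weight filtrations of $H^*(U)$ and $H^*(L)$.
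\end{prop}
\begin{proof}
By Theorem 3.10 of \cite{CC1}, which rests on \cite{Mo,Na,DH,CG}, the restriction has a model which is a morphism of cdga's in filtered unions of mixed Hodge structures. The weight filtration of rational mixed Hodge structures has a functorial splitting over $\QQ$, compatible with tensor products \cite[\S4]{CH}. Applying it gives $f$.

Admissibility follows from the exact sequence of mixed Hodge structures
$$H_c^j(U)\to H^j(U)\to H^j(L)\to H_c^{j+1}(U),$$
because $H^j(U)$ has weights $\ge j$ and $H^j_c(U)$ has weights $\le j$ (see \cite{PS}).
\end{proof}

We also recall that $H^{2n-1}(L)$ has weight $2n$, and that $H^j(L)$ has weights $\le j$ for $j<n$ (semi-purity, see \cite{St}).

Two operations change $f$ only by quasi-isomorphisms, and we use them freely. We may make $f$ surjective, by tensoring $A$ with a contractible free weighted cdga. We may also replace $B$ by any weighted cdga quasi-isomorphic to it: compose $f$ with a quasi-isomorphism $B\to B'$, or take the homotopy pull-back along a quasi-isomorphism $B'\to B$.

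\section{Formality}\label{S3}
The cohomology of $X$ has a pure part and a part of lower weight. The first is realized by Lemma \ref{pure}, away from the singular points. The second is realized in a collar of the link. The two parts then do not interact.

\begin{teo}\label{formal}
Every complex projective variety with isolated singularities is formal over $\QQ$.
\end{teo}
\begin{proof}
Smooth varieties and curves are formal, so we are in the setting of Section \ref{S2}. Take $f$ as in Proposition \ref{model}, and surjective. The space $X$ is the homotopy push-out of $\Sigma\leftarrow L\to U$. Hence a model for $X$ is the weighted cdga
$$\Aa:=\{(a,\omega)\ :\ \omega(1)=f(a),\ \omega(0)\in\QQ^\Sigma\},\qquad \QQ^\Sigma\subset H^0(B)\subset B^0.$$
Embed $J:=\Ker f$ in $\Aa$ by $a\mapsto(a,0)$. By admissibility, $H^{(<0)}(J)=0$.

The quotient $\Aa/J$ has cohomology $\QQ^\Sigma$, in degree and weight zero. So $H^0(J)=0$, and $H^*(J)\to H^{>0}(\Aa)$ is surjective with kernel of defect $1$. Therefore
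$$H^*(\Aa)=\QQ\oplus H^{(0)}(J)\oplus H^{(>0)}(\Aa).$$

A class in $H^{(>0)}(\Aa)$ has positive degree and maps to zero in $H^*(A)$, since $H^{(>0)}(A)=0$. It is therefore represented by $(0,dt\cdot z)$ for a cocycle $z\in B$. Choose a graded space $V$ of such representatives mapping isomorphically onto $H^{(>0)}(\Aa)$.

We have $V\cdot V=0$ because $dt\cdot dt=0$, and $J\cdot V=0$ because the two are supported in different coordinates. Thus $\QQ\oplus T(J)\oplus V$ is a sub-cdga of $\Aa$, and both maps in
$$\Aa\longleftarrow\QQ\oplus T(J)\oplus V\longrightarrow\QQ\oplus H^{(0)}(J)\oplus V$$
are quasi-isomorphisms of cdga's. The last algebra has zero differential.
\end{proof}

\section{Criteria for intersection-formality}\label{S4}
We first show that a suitable grading on a model of the link makes the perverse model formal. We then recover information on the link from the perverse model, and combine the two directions.

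\subsection{Changing the weights}
\begin{lem}\label{reduce}
Let $f:A\to B$ be admissible. Up to quasi-isomorphisms over $B$, we may assume that $A=T(A)$ and that $f:A^{(<0)}\to B^{(<0)}$ is bijective.
\end{lem}
\begin{proof}
Make $f$ surjective and let $J=\Ker f$. Then $J^{(<0)}\oplus dJ^{(-1)}$ is a differential ideal of $T(A)$, killed by $f$. It is acyclic because $H^{(<0)}(J)=0$. The quotient of $T(A)$ by this ideal has the required properties.
\end{proof}

\begin{defi}
Let $R\subset H^*(B)$ be a subalgebra. A grading $\gamma$ of $B$ is \emph{adapted to $R$} if, for all $j$, the space $H^j(B)$ has only $\gamma$-degrees $j$ and $j+1$, and its part of $\gamma$-degree $j$ is $R^j$.
\end{defi}

\begin{lem}\label{commute}
Let $B$ be a weighted cdga with $H^0(B)=\QQ$, and let $R\subset H^*(B)$ be a weighted subalgebra. Suppose that some cdga quasi-isomorphic to $B$ has a grading adapted to $R$. Then $B$ is quasi-isomorphic, as a weighted cdga, to one having a grading adapted to $R$ and compatible with the weights.

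In particular, if $B$ is formal then it is formal as a weighted cdga.
\end{lem}
\begin{proof}
The minimal model of a cdga with a grading can be built homogeneously, and minimal models are unique up to isomorphism. So the weighted minimal model $\Mm$ of $B$ also carries a grading adapted to $R$, possibly incompatible with the weights.

Let $E$ be the derivation of $\Mm$ which multiplies an element by its degree for this grading. It commutes with $d$ and acts on $H^j$ as $j+\pi$, where $\pi(R)=0$ and $\pi$ is the identity modulo $R$. The component $E_0$ of $E$ which preserves weights is again a derivation commuting with $d$. It acts on $H^j$ as $j+\pi_0$, where $\pi_0$ has the same two properties as $\pi$. Hence $\pi_0$ is a projection with kernel $R$.

To turn $E_0$ into a grading, consider the cdga
$$\Mm':=\bigoplus_{\lambda\in\ZZ}e^{-\lambda s}\,\Mm\otimes\Lambda(s,ds),\qquad d':=d_{\Mm}+ds\cdot(\partial_s+E_0).$$
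Here $s$ and the symbols $e^{-\lambda s}$ have degree and weight zero, and $\lambda$ defines a grading compatible with the weights. The operator $\partial_s+E_0-\lambda$ is surjective on $H^*(\Mm)[s]$, and its kernel is the $\lambda$-eigenspace of $E_0$ in $H^*(\Mm)$. So evaluation at $s=0$ is a quasi-isomorphism $\Mm'\to\Mm$, and the grading by $\lambda$ is adapted to $R$.

For the last assertion take $R=H^*(B)$, grade $H^*(B)$ by its degree, and apply Lemma \ref{pure} to the grading $\lambda$.
\end{proof}

\begin{prop}\label{regrade}
Let $f:A\to B$ be admissible and let $R=\Img H^*(f)$. If $B$ has a grading $\gamma$ adapted to $R$ and compatible with the weights, then $\Ii_\bullet(f)$, indexed by $\widetilde\Pp$, is formal.
\end{prop}
\begin{proof}
Let $e$ denote the cohomological degree minus the $\gamma$-degree. Superscripts in parentheses still refer to the defect. We have $H^*(B)=R\oplus Z$, with $e=0$ on $R$ and $e=-1$ on $Z$. Admissibility gives $R^{(>0)}=0$ and $Z^{(\le-2)}=0$. We simplify $B$ by three operations, each of which preserves both gradings and the cohomology.

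First, apply the truncation $T$ with $e$ in place of the defect, and divide by the acyclic ideal spanned by the elements with $e\le-2$ and their differentials. Now $B=S\oplus M$, with $e=0$ on $S$ and $e=-1$ on $M$. Moreover $M\cdot M=0$, $Z=\Ker(d:M\to S)$ and $R=S/dM$.

Second, pass to the subalgebra $S^{(\le0)}\oplus(M\cap d^{-1}S^{(\le0)})$. It has the same cohomology because $R^{(>0)}=0$.

Third, divide by $M^{(\le-2)}\oplus dM^{(\le-2)}$. This is acyclic because $Z^{(\le-2)}=0$. It is an ideal because $x\cdot dy=\pm dx\cdot y$ for $x,y\in M$. We are left with
$$B=R^{(<0)}\oplus S^{(0)}\oplus M^{(-1)}\oplus Z^{(\ge0)},$$
and the only non-zero differential is $M^{(-1)}\to S^{(0)}$.

By Lemma \ref{reduce} we may take
$$A=A^{(0)}\oplus R^{(<0)}\oplus M^{(-1)},$$
with $f$ the identity on the last two summands. Put $e=0$ on the first two summands and $e=-1$ on the third. We check that this extends $\gamma$ to a grading of $A$ preserved by $f$.

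The elements of $f(A^{(0)})$ are cocycles whose classes lie in $R$, so they lie in $S^{(0)}$. Thus $f$ preserves $e$. A product in $A$ with a factor of negative defect has negative defect, so it is computed in $B$. Hence $e$ is additive.

The differential vanishes on $A^{(\le-2)}$, as it does in $B$. Since $B^{(-1)}$ contains no non-zero coboundary, $f$ identifies the cocycles of $A^{(-1)}$ with the image $R^{(-1)}$ of $H^{(-1)}(f)$. So $d$ vanishes on $R^{(<0)}$ and maps $M^{(-1)}$ injectively to $A^{(0)}$. This proves the claim, and shows that $H^j(A)$ has $\gamma$-degree $j$.

The perverse cdga $\Ii_\bullet(f)$ now inherits the grading $\gamma$. In \eqref{les}, the cokernel of the first map is $Z^{j-1}$ or zero, and so has $\gamma$-degree $j$. Hence $H^j(\Ii_p(f))$ has $\gamma$-degree $j$ for all $j$ and $p$. Lemma \ref{pure}, applied to $\gamma$, concludes the proof.
\end{proof}

\subsection{Recovering the link}
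Let $I$ be a perverse cdga and let $q\le p$. Write the cone of $u:I_q\to I_p$ as
$$C_{q,p}(I):=I_p\oplus\eps I_q,\qquad |\eps|=-1,\qquad d(\eps x)=u(x)-\eps\,dx.$$
This construction preserves quasi-isomorphisms. We multiply cones using the products of $I$ and $\eps^2=0$. The Leibniz rule holds because products commute with poset maps. For $I=\Ii_\bullet(f)$, the assignment $(a,\omega)\mapsto\omega(0)$, $\eps x\mapsto0$ is a multiplicative quasi-isomorphism
\begin{equation}\label{cone}
C_{q,p}(\Ii_\bullet(f))\longrightarrow\tau_{\le p}B/\tau_{\le q}B.
\end{equation}
If $I$ has zero differential, the cohomology of $C_{q,p}(I)$ is $\Coker u\oplus\eps\Ker u$.

\begin{teo}\label{total}
The variety $X$ is totally intersection-formal if and only if $L$ is connected and has a model with a grading adapted to $R$.
\end{teo}
\begin{proof}
The condition is sufficient by Proposition \ref{model}, Lemma \ref{commute} and Proposition \ref{regrade}.

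Conversely, suppose that $X$ is totally intersection-formal. The functor $C_{-\infty,\infty}$ takes values in $\ZZ$-graded cdga's. By \eqref{cone}, $B$ is quasi-isomorphic to $H^*(U)\oplus\eps H_c^*(U)$, and $R$ corresponds to $\Coker u$. Giving $H^j(U)$ and $\eps H_c^j(U)$ the $\gamma$-degree $j$ defines a grading adapted to $R$.

Since $\eps\Ker u$ has square zero and $H^0(L)$ has no nilpotents, $H^0(L)=R^0=\QQ$. So $L$ is connected. Its minimal model lifts along quasi-isomorphisms of $\ZZ$-graded cdga's, so the graded algebra just found is a model of $L$.
\end{proof}

\subsection{Splittings}
For $N\in\{2n-2,2n-1\}$, consider the non-unital algebra $H_N:=H^{>0}(L)/H^{>N}(L)$. We still write $R$ for the image of $R^{>0}$ in it.

\begin{defi}
An \emph{$N$-splitting} is a graded ideal $Z\subset H_N$ such that $H_N=R\oplus Z$ and $Z\cdot Z=0$.
\end{defi}

\begin{lem}\label{split}
\begin{enumerate}[(1)]
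\item Projection onto $Z$ along $R$ identifies $N$-splittings with the derivations $\pi$ of $H_N$ of degree zero such that $\pi(R)=0$ and $\Img(\pi-1)\subset R$. In particular, their existence does not depend on the field of coefficients.
\item If a $(2n-2)$-splitting exists, there is one for which $\pi$ preserves weights and
\begin{equation}\label{dual}
\int(\pi a\cdot b+a\cdot\pi b)=\int ab\qquad\text{whenever } |a|,|b|>0,\ |a|+|b|=2n-1.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) The projection associated with a splitting is clearly such a derivation. Conversely, such a derivation satisfies $\pi^2=\pi$. Applying it twice to $ab$ gives $2\,\pi a\cdot\pi b=0$. Also $r\cdot\pi b=\pi(rb)$ for $r\in R$. So $\Img\pi$ is a splitting. The conditions on $\pi$ are linear equations defined over $\QQ$.

(2) Replacing $\pi$ by its weight-preserving component, we may assume that it preserves weights. Let $\pi^*$ be its adjoint for the perfect symmetric pairing $\int ab$ on $H_{2n-2}$. Put $\vartheta:=1-\pi-\pi^*$. This map is self-adjoint and preserves weights. Since $R=R^\perp$, we have $\vartheta(R)=0$ and $\Img\vartheta\subset R$.

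For $a,b,c$ of positive degrees adding up to $2n-1$ we have
$$\int(\pi a\cdot b\cdot c+a\cdot\pi b\cdot c+a\cdot b\cdot\pi c)=\int abc.$$
Indeed, we may assume that each factor lies in $R$ or in $Z$, and then $\int abc=0$ unless exactly one factor lies in $Z$. As $\pi$ is a derivation, this identity reads $\int ab\cdot\vartheta c=0$. By duality, $\vartheta(ab)=0$ and $b\cdot\vartheta c=0$ in $H_{2n-2}$. So $\vartheta$ is a derivation. Then $\pi':=\pi+\vartheta/2$ defines a splitting, and $\pi'+\pi'^*=1$, which is \eqref{dual}.
\end{proof}

\begin{prop}\label{obstruct}
Take coefficients in any field of characteristic zero.
\begin{enumerate}[(1)]
\item If $X$ is GM-intersection-formal, then a $(2n-2)$-splitting exists.
\item If $X$ is intersection-formal, then at most one $L_i$ is not a rational homology sphere.
\item If $X$ is GM-intersection-formal, there are complements $Z^j$ of $R^j$ in $H^j(L)$, for $2\le j\le 2n-2$, with the following property. If $z_1,z_2,z_3$ lie in these complements and have total degree at most $2n-2$, then $\langle z_1,z_2,z_3\rangle$ is defined and contains zero.
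\end{enumerate}
\end{prop}
\begin{proof}
Let $N=2n-2$ in (1) and (3). In (2), let $N=2n-1$ and write $2n-1$ for the perversity $\infty$. For $r\in\{1,2\}$ form the non-unital cdga
$$C^r(I):=\bigoplus_{r\le p\le N}C_{p-r,p}(I),$$
in which products of total perversity greater than $N$ are set to zero. By \eqref{cone} and the formality hypothesis, $C^r(IH^*_\bullet(X))$ is quasi-isomorphic to
$$G^r:=\bigoplus_{r\le p\le N}\tau_{\le p}B/\tau_{\le p-r}B,$$
compatibly with the index $p$ and with the maps from intersection cohomology. The $p$-th summand of $G^r$ has cohomology $H^p(L)$ in degree $p$. The image of $IH^p_p(X)=H^p(U)$ in it is $R^p$. So $\eps\Ker u$ yields a complement $Z^p$ of $R^p$.

For $r=1$ we have $H^*(G^1)=H_N$, and $\eps\Ker u$ is an ideal of square zero. This gives an $N$-splitting and proves (1).

For (2), let $\pi$ be the derivation of a $(2n-1)$-splitting. Let $\omega_i\in H^{2n-1}(L_i)$ have integral $1$. If $L_i$ is not a rational homology sphere, then $\omega_i=ab$ with $a,b\in H^{>0}(L_i)$. So $\pi\omega_i=\pi a\cdot b+a\cdot\pi b$ is a multiple of $\omega_i$. Since $\pi\omega_i-\omega_i\in\Ker\int$, we get $\pi\omega_i=\omega_i$. If this happened for two components $L_i$ and $L_j$, then $\pi$ would fix $\omega_i-\omega_j\in R$, which is impossible.

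For (3) take $r=2$. In $C^2(IH^*_\bullet(X))$ the classes $z_i$ are represented by multiples of $\eps$, whose products vanish identically. So their Massey product in $G^2$ contains zero. The $p$-th summand of $G^2$ agrees with $\tau_{\le p}B$ in degrees $p-1$ and $p$, and has the same coboundaries there. Hence this Massey product is the one computed in $B$.
\end{proof}

\subsection{Intersection-formality}
We can now settle the case of formal links.

\begin{teo}\label{criterion}
Assume that every component of $L$ is formal, and let $K$ be any field of characteristic zero.
\begin{enumerate}[(1)]
\item $X$ is GM-intersection-formal over $K$ if and only if a $(2n-2)$-splitting exists.
\item $X$ is intersection-formal over $K$ if and only if, in addition, at most one component of $L$ is not a rational homology sphere.
\end{enumerate}
\end{teo}
\begin{proof}
The conditions are necessary by Proposition \ref{obstruct} and Lemma \ref{split}(1). It suffices to prove that they are sufficient over $\QQ$. Choose $\pi$ as in Lemma \ref{split}(2).

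The idempotents of $H^0(B)$ decompose $B$ into weighted models of the $L_i$. By Lemma \ref{commute} we may take $B=H^*(L)$, and we take $A$ as in Lemma \ref{reduce}. Then $A^0=\QQ$, so $f$ lands in $B':=\QQ\oplus H^{>0}(L)$. Replacing $B$ by $B'$ preserves admissibility. It does not change $B/\tau_{\le p}B$ for $p\ge0$, so it changes $\Ii_p(f)$ only by a quasi-isomorphism.

For (2), suppose that all components except possibly $L_1$ are rational homology spheres. Extend $\pi$ to $B'$ by $\pi(1)=0$ and by $\pi(\omega)=(\int\omega)\,\omega_1$ in degree $2n-1$, where $\omega_1\in H^{2n-1}(L_1)$ has integral $1$. All products of classes of positive degree lie in $H^*(L_1)$. So \eqref{dual} shows that $\pi$ is a derivation of $B'$. It is a weight-preserving projection with kernel $R$. Give $R^j$ the $\gamma$-degree $j$ and $(\Img\pi)^j$ the $\gamma$-degree $j+1$. This grading is adapted to $R$, and Proposition \ref{regrade} applies.

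For (1), let $W=R^{2n-1}$. It has defect $-1$, so we may view it inside $A$. There it consists of cocycles and contains no non-zero coboundary. It is an ideal of both $A$ and $B'$, since both vanish in negative defect above degree $2n-1$. The induced morphism $\bar f:A/W\to B'/W$ is admissible, with image $R/W$ in cohomology. For $0\le p\le2n-2$ the map $\Ii_p(f)\to\Ii_p(\bar f)$ is a quasi-isomorphism, because $W$ embeds in $B'/\tau_{\le p}B'$.

The top degree of $B'/W$ is identified with $\QQ$ by $\int$. Extend $\pi$ by the identity there and by $\pi(1)=0$. By \eqref{dual} this is a derivation of $B'/W$. As before it gives a grading adapted to $R/W$, and Proposition \ref{regrade} applies to $\bar f$.
\end{proof}

\subsection{Applications}
Call a connected link \emph{elementary} if it is formal and $H^i\cdot H^j=0$ whenever $i,j>0$ and $i+j\le2n-2$. Equivalently, it has the minimal model of a sphere or of a connected sum of products of two spheres.

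\begin{cor}\label{half}
Assume that every component of $L$ is elementary. Then $X$ is GM-intersection-formal over $\QQ$. It is intersection-formal over $\QQ$ if and only if at most one component of $L$ is not a rational homology sphere.

The assumption holds whenever $H^j(L;\QQ)=0$ for $0<j\le n/2$.
\end{cor}
\begin{proof}
If the components are elementary, any graded complement of $R$ is a $(2n-2)$-splitting, so Theorem \ref{criterion} applies.

Now assume the vanishing and let $k=\lfloor n/2\rfloor+1$. A closed oriented connected manifold of dimension at most $4k-2$ with $H^j=0$ for $0<j<k$ is formal (\cite{Mi}; see \cite{FM} for the version without simple connectivity). This applies to each $L_i$.

For the products we use the weight argument of \cite{DH}. A non-zero product below the top degree would give classes $a,b,c$ of positive degree with $\int abc\ne0$. Each degree exceeds $n/2$ and their sum is $2n-1$, so each is less than $n$. By semi-purity $abc$ has weight at most $2n-1$. This is impossible, since $H^{2n-1}(L)$ has weight $2n$.
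\end{proof}

\begin{example}[Complete intersections]
The link of an isolated complete intersection singularity is $(n-2)$-connected \cite{Ha}. So for $n\ge3$, every projective local complete intersection with isolated singularities is GM-intersection-formal over $\QQ$. Corollary 4.8 of \cite{CC1} obtains this over $\CC$ when there is a resolution with smooth exceptional divisor.
\end{example}

\begin{example}[Threefolds]
Let $X$ be a Cohen-Macaulay threefold with isolated singularities, and let $Y^*$ be a small punctured Stein neighbourhood of a singular point. Then $H^1(Y^*,\mathcal O)=0$. Invertible functions on $Y^*$ extend across the point, so they have logarithms, and the exponential sequence gives $H^1(Y^*;\ZZ)=0$. Hence $X$ is GM-intersection-formal over $\QQ$.

On the other hand, the link of a node is $S^2\times S^3$. So a threefold with two or more nodes, such as the Segre cubic, is not intersection-formal once the perversity $\infty$ is included. The theorem of \cite{CST} on nodal hypersurfaces should thus be read as a statement about finite perversities.
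\end{example}

\begin{example}[Hilbert modular varieties]
Let $X$ be the Baily-Borel compactification of a Hilbert modular variety of dimension $n\ge3$ and neat level. Then $H^1(U)=0$, and the link of each cusp fibres over a torus of dimension $n-1$ whose cohomology injects into that of the link \cite{Fr}. So $R^1=0$ while $H^1(L)\cdot H^1(L)\ne0$, and no splitting exists. Thus $X$ is formal but not GM-intersection-formal.
\end{example}

\section{Optimality and Massey products}\label{S5}
In this section we repeat a given singularity many times while keeping $R$ small in low degrees. The obstructions of Proposition \ref{obstruct} then become local.

\subsection{Cyclic covers}
Let $(Y,y)$ be a normal isolated algebraic singularity of dimension $n$, with link $L_0$. Compactify $Y$ and resolve all other singularities. This gives a projective variety $X_1$ whose only singular point is $y$.

For $m\ge2$, let $X_m\to X_1$ be the cyclic cover of degree $m$ branched along a general divisor in the $m$-th power of a very ample line bundle. This divisor is smooth and misses $y$. So $X_m$ has exactly $m$ singular points, all analytically isomorphic to $(Y,y)$, and the cohomology of its link is $\QQ^m\otimes H^*(L_0)$. Write $\mathbf 1=(1,\dots,1)$.

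\begin{lem}\label{cover}
For $j<n$ we have $R^j(X_m)=\mathbf 1\otimes R^j(X_1)$.
\end{lem}
\begin{proof}
The ramification divisor lies in the regular part $U_m$ of $X_m$ and has affine complement in $X_m$. By the weak Lefschetz theorem for intersection cohomology \cite[\S7]{GM}, the group $IH^j_{n-1}(X_m)=H^j(U_m)$ injects into the cohomology of this divisor for $j<n$. The covering group fixes the divisor pointwise, so it acts trivially on $H^j(U_m)$. Hence $H^j(U_m)=H^j(U_1)$.
\end{proof}

\begin{prop}\label{necessary}
Suppose that $X_m$ is GM-intersection-formal over some field, for some $m>\dim H^*(L_0)$. Then:
\begin{enumerate}[(1)]
\item $H^i(L_0)\cdot H^j(L_0)=0$ whenever $i,j>0$ and $i+j\le2n-2$;
\item $\langle a,b,c\rangle=\{0\}$ for all classes of $L_0$ with degrees between $2$ and $n-1$ and total degree at most $2n-2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z^j$ be the complements given by part (1) or part (3) of Proposition \ref{obstruct}. For $j<n$, Lemma \ref{cover} shows that $Z^j$ has codimension at most $b_j(L_0)$. So it projects onto all but at most $b_j(L_0)$ of the $m$ factors $H^j(L_0)$. Hence there is one component of the link onto whose cohomology $Z^j$ projects for all $j<n$ at once.

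Restricting to this component proves (1) for $i,j<n$. If (1) failed for other degrees, duality would give three classes of positive degree with non-zero product in degree $2n-1$. Two of them have degree less than $n$, which is a contradiction. The same restriction shows that the Massey products in (2) contain zero. They have no indeterminacy by (1).
\end{proof}

\subsection{Smooth exceptional divisors}
For these singularities the conditions just found force the link to be elementary. Compare \cite{MT}, where formality of simply connected Sasakian $7$-manifolds is detected by triple Massey products.

\begin{teo}\label{local}
Let $(Y,y)$ be a normal isolated singularity of dimension $n\ge3$, admitting a resolution whose exceptional divisor $D$ is smooth and projective. The following are equivalent:
\begin{enumerate}[(1)]
\item The link $L_0$ is elementary.
\item Every projective variety whose singular points are all analytically isomorphic to $(Y,y)$ is GM-intersection-formal over $\QQ$.
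\item Every such variety is GM-intersection-formal over some field of characteristic zero.
\end{enumerate}
\end{teo}
\begin{proof}
By Corollary \ref{half}, (1) implies (2), and (2) implies (3). Assume (3). Then both conclusions of Proposition \ref{necessary} hold, and it remains to show that $L_0$ is formal.

The link is a circle bundle over the formal manifold $D$. So it has the model
$$B=H^*(D)\otimes\Lambda(\theta),\qquad d\theta=h,$$
where $h$ is the Chern class of the normal bundle. By semi-purity, $h:H^{j-2}(D)\to H^j(D)$ is injective for $j\le n$ and surjective for $j\ge n$ \cite[Lemma 4.2]{CC1}. Let $\QQ\oplus V$ be a graded complement of $hH^*(D)$, and let $F$ be the kernel of multiplication by $h$. Then $V$ lives in degrees less than $n$, the space $F$ is dual to $\QQ\oplus V$, and
$$H^*(L_0)=\QQ\oplus V\oplus\theta F.$$

We first note that $H^1(D)=0$. If $\alpha$ were a non-zero holomorphic $1$-form, the class $\alpha\bar\alpha$ would be non-zero in $H^2(D;\CC)$ and zero in $H^2(L_0;\CC)$. It would then be a non-zero multiple of $h$, giving $h\alpha=0$. This contradicts injectivity, as $n\ge3$.

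Let $\Lambda V$ be the free graded commutative algebra on $V$. Products of two elements of $V$ vanish in $H^*(L_0)$. So there is a linear map $g:\Lambda^2V\to H^*(D)$ with $h\,g(ab)=ab$. Adding to $g$ a map with values in $F$, we arrange that $\int_Dg(ab)c=0$ for all $c\in V$. We claim that
\begin{equation}\label{assoc}
g(ab)\,c=a\,g(bc)\qquad\text{for all }a,b,c\in V.
\end{equation}
The Massey product $\langle a,b,c\rangle$ is represented by $\theta\,(g(ab)c-a\,g(bc))$, and no non-zero multiple of $\theta$ is a coboundary. So \eqref{assoc} follows from Proposition \ref{necessary}(2) when $|a|+|b|+|c|\le2n-2$. In total degree $2n-1$ both sides lie in $H^{2n-3}(D)=0$. In total degree $2n$ both vanish by the choice of $g$, and in higher degrees they vanish for dimension reasons.

By \eqref{assoc}, the formula $g(v_1\cdots v_r)=g(v_1v_2)v_3\cdots v_r$ extends $g$ to a $\Lambda V$-linear map on $\Lambda^{\ge2}V$. Consider
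$$E:=\Lambda V\oplus\theta'\Lambda^{\ge2}V\oplus\theta F,\qquad d(\theta'x)=x.$$
Here $\Lambda V$ acts on $F$ through $H^*(D)$, the last two summands form an ideal of square zero, and $d$ vanishes on $\Lambda V$ and $\theta F$. This is a cdga because $\Lambda^{\ge2}V$ maps to $hH^*(D)$, which annihilates $F$.

The subspace $\Lambda^{\ge2}V\oplus\theta'\Lambda^{\ge2}V$ is an acyclic ideal of $E$. The quotient is $\QQ\oplus V\oplus\theta F$ with zero differential, so $E$ is formal. Finally, the evident maps on $\Lambda V$ and $\theta F$, together with $\theta'x\mapsto\theta g(x)$, define a quasi-isomorphism $E\to B$.
\end{proof}

\subsection{The connectivity bound}
\begin{cor}\label{sharp}
Let $n\in\{3,4,5,7,9,17\}$, or let $n\ge6$ with $n\equiv2\pmod4$. There is a normal projective variety of dimension $n$ with isolated singularities such that $H^j(L)=0$ for $0<j<\lfloor n/2\rfloor$, and which is not GM-intersection-formal over any field of characteristic zero.
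\end{cor}
\begin{proof}
Let $k=\lfloor n/2\rfloor$. Consider the normal cone over a smooth projective variety $D$ of dimension $n-1$ with ample class $h$. For $j<n$, the group $H^j(L_0)$ is the primitive cohomology of $D$. By Theorem \ref{local}, it suffices to find $D$ with no primitive cohomology in degrees $0<j<k$ and with $L_0$ not elementary.

For $n=3$ take an abelian surface. Then $H^1(L_0)\cdot H^1(L_0)\ne0$.

For $n=5,9,17$ take $\PP^2\times\PP^2$, the Grassmannian $\mathrm{Gr}(2,6)$ and the complex Cayley plane respectively. In each case $H^*(D)/(h)=\QQ[x]/(x^3)$ with $|x|=k$, so $x^2\ne0$ in $H^{n-1}(L_0)$.

For $n=7$ take the moduli space of stable bundles of rank two and fixed odd determinant on a curve of genus three. Its cohomology is generated by $h$ and by classes of degrees $3$ and $4$, with $b_4=2$ and $b_6=16$ \cite{Ne}. So $H^3(L_0)\cdot H^3(L_0)\ne0$.

For $n=4$ take $(\PP^1)^3$ with $h=h_1+h_2+h_3$; this link is known to be non-formal \cite{BFMT}. Indeed, $h_1^2=0$ and $2h_1h_2=h(h_1+h_2-h_3)$. So $\langle h_1,h_1,h_2\rangle$ is a non-zero multiple of $\theta h_1(h_2-h_3)$, with no indeterminacy.

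Finally let $n=2k$ with $k\ge3$ odd. We use Clozel's theorem on Kottwitz's arithmetic varieties \cite{Cl} (see also \cite{NW}). It provides a compact quotient $D$ of the unit ball of $\CC^{2k-1}$, polarized by its canonical class, with two properties. Its primitive cohomology in degree $j\le2k-1$ vanishes unless $2k-j$ divides $2k$, and it is non-zero for $j=k$.

Choose a non-zero primitive class $\alpha\in H^k(D;\CC)$ of pure Hodge type. Since $k$ is odd, $\alpha^2=0$ and $i\alpha\bar\alpha$ is real. By hard Lefschetz, $i\alpha\bar\alpha=h\eta$ for a real class $\eta$ of type $(k-1,k-1)$. We have $\eta\ne0$ because $\int_D\alpha\bar\alpha h^{k-1}\ne0$.

Write $\eta=\sum_p h^{k-1-p}\eta_p$ with $\eta_p$ primitive of type $(p,p)$. If $\eta_p\ne0$, then $k-p$ divides the odd number $k$, so $p$ is even. The Hodge-Riemann relations now give
$$\int_D i\alpha\bar\alpha\,\eta=\int_Dh\eta^2=\sum_p\int_Dh^{2k-1-2p}\eta_p^2>0.$$
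Hence $\alpha\eta\ne0$. So $\langle\alpha,\alpha,\bar\alpha\rangle$ contains a non-zero multiple of the class of $\theta\alpha\eta$, which is non-zero and has degree $3k-1\le2n-2$. On an elementary link this Massey product would be $\{0\}$.
\end{proof}

\subsection{A Massey product}
We finish with Goresky's question.

\begin{teo}\label{massey}
For every $n\ge4$ there is a normal projective variety $X$ of dimension $n$ with three singular points, together with classes $x,x'\in IH^2_0(X)$ and $y\in IH^1_2(X)$, such that the Massey product $\langle x,y,x'\rangle\subset IH^4_2(X)$ is defined and does not contain zero.
\end{teo}
\begin{proof}
Let $X_1$ be the normal projective cone over an abelian variety $D$ of dimension $n-1$, and let $X=X_3$. The regular part of $X_1$ retracts onto $D$. So Lemma \ref{cover} gives
$$R^j=\mathbf 1\otimes H^j(L_0)\qquad\text{for } j\le3.$$
Since $H^3(L_0)=H^3(D)/hH^1(D)\ne0$, there are $a,b,a'\in H^1(L_0)$ with $aba'\ne0$. Let $c=(1,-1,0)\in\QQ^3$.

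Choose cocycles $z,z'\in B^1$ representing $c\otimes a$ and $c\otimes a'$. Choose a cocycle $\beta\in A^1$ such that $w:=f(\beta)$ represents $\mathbf 1\otimes b$. Define cocycles
$$x=(0,dt\cdot z),\quad x'=(0,dt\cdot z')\quad\text{in }\Ii_0(f),\qquad y=(\beta,w)\quad\text{in }\Ii_2(f).$$
Then $xy=d\xi$ and $yx'=d\xi'$, where
$$\xi=(0,(t-1)zw),\qquad \xi'=(0,-(t-1)wz').$$
Both lie in $\Ii_2(f)$, since their values at $t=0$ are cocycles of degree $2$. The Massey product therefore contains the class of
$$\xi x'-x\xi'=(0,\,2(t-1)dt\cdot zwz').$$
As $2(t-1)dt=d(t^2-t)-dt$, this class is $-\partial(c^2\otimes aba')$, where $c^2=(1,1,0)$.

The indeterminacy is $x\cdot IH^2_2(X)+IH^2_2(X)\cdot x'$, which lies in $\partial(c\otimes H^3(L_0))$. By \eqref{les}, the kernel of $\partial:H^3(L)\to IH^4_2(X)$ is $\mathbf 1\otimes H^3(L_0)$. Since $(1,1,0)$ is not a linear combination of $(1,1,1)$ and $(1,-1,0)$, the Massey product does not contain zero.
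\end{proof}

By Theorem \ref{formal}, these varieties are formal. Their Massey products are visible only in intersection cohomology.

\begin{thebibliography}{DGMS}

\bibitem[BFMT]{BFMT} I.~Biswas, M.~Fern\'andez, V.~Mu\~noz and A.~Tralle, \emph{On formality of Sasakian manifolds}, J. Topol. \textbf{9} (2016), 161--180.

\bibitem[CC1]{CC1} D.~Chataur and J.~Cirici, \emph{Mixed Hodge structures on the intersection homotopy type of complex varieties with isolated singularities}, arXiv:1603.09125.

\bibitem[CC2]{CC2} D.~Chataur and J.~Cirici, \emph{Rational homotopy of complex projective varieties with normal isolated singularities}, Forum Math. \textbf{29} (2017), 41--57.

\bibitem[CG]{CG} J.~Cirici and F.~Guill\'en, \emph{$E_1$-formality of complex algebraic varieties}, Algebr. Geom. Topol. \textbf{14} (2014), 3049--3079.

\bibitem[CH]{CH} J.~Cirici and G.~Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1071--1104.

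\bibitem[Cl]{Cl} L.~Clozel, \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. \textbf{72} (1993), 757--795.

\bibitem[CST]{CST} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Intersection cohomology, simplicial blow-up and rational homotopy}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1214.

\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem[DH]{DH} A.~Durfee and R.~Hain, \emph{Mixed Hodge structures on the homotopy of links}, Math. Ann. \textbf{280} (1988), 69--83.

\bibitem[Du]{Du} C.~Dupont, \emph{Purity, formality, and arrangement complements}, Int. Math. Res. Not. (2016), 4132--4144.

\bibitem[FM]{FM} M.~Fern\'andez and V.~Mu\~noz, \emph{Formality of Donaldson submanifolds}, Math. Z. \textbf{250} (2005), 149--175.

\bibitem[Fr]{Fr} E.~Freitag, \emph{Hilbert modular forms}, Springer, 1990.

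\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem[Go]{Go} M.~Goresky, \emph{Intersection homology operations}, Comment. Math. Helv. \textbf{59} (1984), 485--505.

\bibitem[Ha]{Ha} H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem[Ho]{Ho} M.~Hovey, \emph{Intersection homological algebra}, Geom. Topol. Monogr. \textbf{16} (2009), 133--150.

\bibitem[KK]{KK} M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of complex singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.

\bibitem[Mi]{Mi} T.~J. Miller, \emph{On the formality of $(k-1)$-connected compact manifolds of dimension less than or equal to $4k-2$}, Illinois J. Math. \textbf{23} (1979), 253--258.

\bibitem[Mo]{Mo} J.~Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

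\bibitem[MT]{MT} V.~Mu\~noz and A.~Tralle, \emph{Simply-connected K-contact and Sasakian manifolds of dimension 7}, arXiv:1408.2496.

\bibitem[Na]{Na} V.~Navarro Aznar, \emph{Sur la th\'eorie de Hodge-Deligne}, Invent. Math. \textbf{90} (1987), 11--76.

\bibitem[Ne]{Ne} P.~Newstead, \emph{Topological properties of some spaces of stable bundles}, Topology \textbf{6} (1967), 241--262; \emph{Characteristic classes of stable bundles of rank 2 over an algebraic curve}, Trans. Amer. Math. Soc. \textbf{169} (1972), 337--345.

\bibitem[NW]{NW} A.~Nabutovsky and S.~Weinberger, \emph{Variational problems for Riemannian functionals and arithmetic groups}, Publ. Math. IH\'ES \textbf{92} (2000), 5--62.

\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Si]{Si} C.~Simpson, \emph{Local systems on proper algebraic $V$-manifolds}, Pure Appl. Math. Q. \textbf{7} (2011), 1675--1759.

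\bibitem[St]{St} J.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 513--536.

\bibitem[Su]{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
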